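\documentclass[11pt,a4paper]{amsart}
\usepackage[text={140mm,205mm},centering]{geometry}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\io}{\iota}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbc}{\mathbb C}
\newcommand{\bbt}{\mathbb T}
\newcommand{\prob}{\stackrel{P}{\longrightarrow}}
\newcommand{\E}{\mathrm E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\eim}{EM}
\numberwithin{equation}{section}

\begin{document}

\title[Matrices with stationary Gaussian entries]{A short proof of the limit theorem for random matrices with stationary Gaussian entries}
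\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symmetric matrices formed from a stationary Gaussian process on $\bbz^2$ are considered. Chakrabarty, Hazra and Sarkar proved that if the spectral measure has no continuous singular part, then the empirical spectral distribution has a deterministic limit which depends only on the spectral density. A short elementary proof of this theorem is given. It rests on one exact count of lattice points and one trace inequality, and needs neither non-crossing partitions nor an equation for the Stieltjes transform. The companion theorem on the eigen measure is also reproved, with an explicit limit.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The memory of a stationary Gaussian process is encoded in its spectral measure, and one may ask how much of that measure is visible in the eigenvalues of a large matrix filled with the process. Let $X=(X_{j,k}:j,k\in\bbz)$ be a real, centered, stationary Gaussian process, and put
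\begin{equation}\label{eq.defw}
 W_N(j,k):=X_{j,k}+X_{k,j},\qquad 1\le j,k\le N\,.
\end{equation}
Write $\mu_N$ for the empirical spectral distribution (ESD) of $W_N/\sqrt N$, which gives mass $1/N$ to each eigenvalue of that matrix. The main theorem of \citet{CHS} says that, in the absence of a continuous singular component, $\mu_N$ has a limit which sees only the density of the spectral measure. No rate of decay of the correlations is required, and the limit may have an infinite fourth moment. The purpose of this paper is to give a simpler proof of that theorem.

Section \ref{sec:result} states it as Theorem \ref{t1}, along with Theorem \ref{t2}, the companion result on eigenvalues of order $N$. Section \ref{sec:example} shows that the argument also tolerates certain continuous singular components, and gives two examples. The theorems are proved in Section \ref{sec:proof}. The whole proof of Theorem \ref{t1} is in Subsection \ref{subsec:proof1}.

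The earlier proofs obtain the limit by first computing it for weakly dependent entries. \citet{CHS} truncate a moving average representation of the process, classify the dominant terms of each moment by non-crossing pairings and their Kreweras complements, and carry out a second classification for the variance. Combinatorial computations of this kind also appear in \citet{AZ} for finite range dependence, and in \citet{CHS13} for summable correlations. When the spectral measure is absolutely continuous, \citet{PP} prove almost sure convergence and find an equation for the Stieltjes transform of the limit. Their proof combines a stability analysis of this equation with the resolvent theorem of \citet{KP} and the results of \citet{BMP}. For Gram matrices, \citet{HLN} use the discrete Fourier transform to reduce the problem to a limit theorem for independent entries with a variance profile.

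The observation behind the present proof is that this computation can be skipped. Once the lags are fixed in Wick's formula, the number of admissible indices is either zero or \emph{exactly} a product of factors $(N-w)_+$. Every term therefore converges after scaling, and there is no need to find out which terms survive. The same count bounds the variance. The passage to a general spectral measure uses only the fact that spectral measures add when independent processes are added, and one inequality handles both the approximation of the density and the atoms. No limit theorem for random matrices is invoked. The explicit formulas for the limit, which are separate theorems in the papers above, are not rederived here.

Several ingredients are borrowed. The plan of approximating by a process of finite range and treating atoms as a perturbation of small rank is that of \citet{CHS}. Bounding moments and variances by the number of vertices of a connected graph is the classical argument for Wigner's theorem; see \citet[Section 2.1]{AGZ}. Obtaining limiting moments by counting solutions of linear equations, with no closed form in sight, is familiar from \citet{BDJ} and \citet{BS}. The proof of Theorem \ref{t2} retains the eigenvalue inequality and the finite rank factorization used by \citet{CHS}, and shortens their argument by writing down the limit in advance.

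\section{The results}\label{sec:result}

Let $\bbt:=\bbr/2\pi\bbz$ and $\io:=\sqrt{-1}$. From now on, a \emph{process} is a real, centered, stationary Gaussian process on $\bbz^2$, possibly zero. The spectral measure $\nu$ of $X$ is defined by
\[
 R(u,v):=\E(X_{0,0}X_{u,v})=\int_{\bbt^2}e^{\io(ux+vy)}\nu(dx,dy),\qquad u,v\in\bbz\,.
\]
It is finite and \emph{even}, meaning invariant under $z\mapsto-z$. Conversely, each finite even measure is the spectral measure of a process, which is unique in law. The assumption of \citet{CHS} is that
\begin{equation}\label{eq.assume}
 \nu(dx,dy)=f(x,y)\,dx\,dy+\nu_d(dx,dy)\,,
\end{equation}
where $\nu_d$ is concentrated on a countable set. Both summands are even, by uniqueness of the Lebesgue decomposition. A \emph{density} will mean an even non-negative function in $L^1(\bbt^2)$, and will be identified with the corresponding measure.

\subsection{The empirical spectral distribution}

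The first result is Theorem 2.1 of \citet{CHS}.

\begin{theorem}\label{t1}
To every density $f$ there corresponds a deterministic probability measure $\mu_f$ on $\bbr$ with the following property. For every process whose spectral measure has the form \eqref{eq.assume}, $\mu_N\to\mu_f$ weakly in probability as $N\to\infty$.
\end{theorem}

The following notation is used in the proofs. For a process $Z$, set
\[
 Z_N:=(Z_{j,k})_{j,k=1}^N,\qquad W_N^Z:=Z_N+Z_N^T,\qquad
 \phi_N^Z(t):=\frac1N\Tr e^{\io tW_N^Z/\sqrt N}\,.
\]
Thus $\phi_N^X$ is the characteristic function of $\mu_N$. For $x\in\bbt$, let $b(x)$ be the column vector $(e^{\io jx})_{j=1}^N$. The total mass of a measure $\sigma$ is written $|\sigma|$. For matrices and operators, $\|A\|_p:=(\Tr(A^*A)^{p/2})^{1/p}$, while $\|f\|_1$ is the $L^1$ norm of a function $f$.

\subsection{The eigen measure}

Let $A$ be a Hermitian matrix or a Hermitian Hilbert--Schmidt operator. List its positive eigenvalues as $\alpha_1(A)\ge\alpha_2(A)\ge\ldots$ and its negative ones as $\alpha_{-1}(A)\le\alpha_{-2}(A)\le\ldots$, completing finite lists with zeros. Following \citet{CHS}, define the eigen measure $\eim(A):=\infty\delta_0+\sum_{j\ne0}\delta_{\alpha_j(A)}$ and the distance
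\[
 d_4(\eim(A),\eim(B)):=\Big(\sum_{j\ne0}|\alpha_j(A)-\alpha_j(B)|^4\Big)^{1/4}.
\]

Recall the spectral representation
\begin{equation}\label{eq.specrep}
 X_{j,k}=\int_{\bbt^2}e^{\io(jx+ky)}\zeta(dx,dy)\,.
\end{equation}
Here $\zeta$ is a centered complex Gaussian random measure with $\zeta(-S)=\overline{\zeta(S)}$ and $\E[\zeta(S)\overline{\zeta(S')}]=\nu(S\cap S')$. Choose a non-empty countable set $\Lambda=-\Lambda\subset\bbt$ such that $\Lambda^2$ carries $\nu_d$, and put
\[
 H(x,y):=\zeta(\{(x,-y)\})+\zeta(\{(-y,x)\}),\qquad x,y\in\Lambda\,.
\]
Then $H$ is Hermitian, its law is determined by $\nu_d$, and $\E\|H\|_2^2\le4|\nu_d|$. In particular, $H$ is almost surely a Hilbert--Schmidt operator on $l^2(\Lambda)$. The next result therefore gives Theorem 2.8 of \citet{CHS} and identifies the limit.

\begin{theorem}\label{t2}
Under \eqref{eq.assume}, $d_4(\eim(W_N/N),\eim(H))\prob0$ as $N\to\infty$.
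\end{theorem}

\section{A corollary and examples}\label{sec:example}

This section records a consequence of the proof of Theorem \ref{t1}. Nothing in it is used later.

\begin{corollary}\label{c1}
Theorem \ref{t1} remains true, with the same $\mu_f$, if $\nu_d$ is replaced by any finite even measure carried by $(S\times\bbt)\cup(\bbt\times S)$, where $S\subset\bbt$ is a Borel set of Lebesgue measure zero.
\end{corollary}

\begin{proof}
We may assume that $S=-S$. The measure is then a sum of two even measures, carried by $S\times\bbt$ and $\bbt\times S$ respectively. Exchanging the two indices of a process $Z$ does not change $W_N^Z$. So it suffices to show that $\E|\phi_N^{X+Z}(t)-\phi_N^X(t)|\to0$ whenever the spectral measure $\sigma$ of $Z$ is carried by $S\times\bbt$, since \eqref{eq.final} below then continues to hold.

Let $\lambda$ be the uniform law on $\bbt$, and set
\[
 k_N(\theta):=N^{-2}\,\E\|b(\theta)^*Z_N\|_2^2=\frac1N\int_{\bbt^2}\Big|\sum_{j=1}^Ne^{\io j(x-\theta)}\Big|^2\sigma(dx,dy)\,.
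\]
The measures $k_N\,d\lambda$ have mass $|\sigma|$, and by Fej\'er's theorem they converge weakly to the first marginal of $\sigma$. Since $\int bb^*d\lambda=I$, every unitary $U$ satisfies
\[
 |\Tr(Z_NU)|=\Big|\int b^*Z_NUb\,d\lambda\Big|\le\sqrt N\int\|b^*Z_N\|_2\,d\lambda\,.
\]
Hence \eqref{eq.trace} below and the Cauchy--Schwarz inequality give, for every open $O\supset S$,
\begin{align*}
 \E|\phi_N^{X+Z}(t)-\phi_N^X(t)|&\le2|t|\int\sqrt{k_N}\,d\lambda\\
 &\le2|t|\sqrt{\lambda(O)|\sigma|}+2|t|\Big(\int_{O^c}k_N\,d\lambda\Big)^{1/2}.
\end{align*}
The last integral tends to zero by the portmanteau theorem, and $\lambda(O)$ can be made arbitrarily small.
\end{proof}

\begin{example}
Let the columns of $Z$ be independent copies of a real, centered, stationary Gaussian sequence whose spectral measure $\kappa$ is a symmetric Cantor measure. Form $X$ by adding independent $N(0,1/2)$ variables to the entries of $Z$. Then \eqref{eq.assume} fails, since $\nu$ has the continuous singular component $\kappa\otimes\lambda$. Still, by Corollary \ref{c1} and Wigner's theorem, $\mu_N$ converges to the semicircle law of variance one.
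\end{example}

\begin{example}
Some restriction on the singular part is needed. Let $X_{j,k}:=\eta_{j-k}$, where the $\eta_n$ are i.i.d.\ standard normal. Then $\nu$ is uniform on $\{x+y=0\}$, so that $f=0$ and $\mu_f=\delta_0$. However, $W_N$ is a random Toeplitz matrix, and the limit of $\mu_N$ has unbounded support by \citet{BDJ}.
\end{example}

\section{Proofs}\label{sec:proof}

\subsection{Proof of Theorem \ref{t1}}\label{subsec:proof1}

We shall show that $\phi_N^X(t)$ converges in mean to a constant. This is done first for summable covariances. A perturbation bound then extends it to all spectral measures of the form \eqref{eq.assume}.

\begin{prop}\label{p1}
If $K:=\sum_{h\in\bbz^2}|R(h)|<\infty$, then for every $t\in\bbr$, $\phi_N^X(t)$ converges in $L^2$ to a constant as $N\to\infty$.
\end{prop}

The proof uses Wick's formula; see \citet[Theorem 1.28]{J}.

\begin{fact}\label{f.wick}
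If $\xi_1,\ldots,\xi_k$ are centered and jointly Gaussian, then
\[
 \E(\xi_1\cdots\xi_k)=\sum_\pi\prod_{\{a,a'\}\in\pi}\E(\xi_a\xi_{a'})\,,
\]
where $\pi$ runs over the pairings of $\{1,\ldots,k\}$. The number $\gamma_k$ of pairings is zero for odd $k$, and $\gamma_{2k}=1\cdot3\cdots(2k-1)\le2^kk!$.
\end{fact}

Let $G$ be a finite directed graph with vertex set $V$, loops and multiple edges being allowed. For a labeling $i:V\to\bbz$ and an edge $e$ from $a$ to $a'$, write $i(e):=(i(a),i(a'))$. Given a pairing $\pi=\{\{e_1,e_1'\},\ldots,\{e_m,e_m'\}\}$ of all the edges, define
\[
 S_N(G,\pi):=\sum_{i:V\to\{1,\ldots,N\}}\ \prod_{s=1}^mR\big(i(e_s)-i(e_s')\big)\,.
\]
Let $G/\pi$ be the graph with $m$ edges obtained by gluing each $e_s$ to $e_s'$, tail to tail and head to head. Directions are ignored when we speak of connectedness.

\begin{lemma}\label{l.count}
If $K<\infty$ and $G/\pi$ is connected, then $N^{-m-1}S_N(G,\pi)$ is at most $K^m$ in absolute value, and converges as $N\to\infty$.
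\end{lemma}

\begin{proof}
Sorting the labelings by their lags gives
\[
 S_N(G,\pi)=\sum_{h_1,\ldots,h_m\in\bbz^2}R(h_1)\cdots R(h_m)\,Q_N(h)\,,
\]
where $Q_N(h)$ is the number of $i:V\to\{1,\ldots,N\}$ satisfying
\begin{equation}\label{eq.system}
 i(e_s)-i(e_s')=h_s,\qquad 1\le s\le m\,.
\end{equation}
The vertices of $G/\pi$ are classes $C_1,\ldots,C_v$ which partition $V$. Since $G/\pi$ is connected and has $m$ edges, $v\le m+1$.

If \eqref{eq.system} has no solution $V\to\bbz$, then $Q_N(h)=0$ for all $N$. Otherwise fix a solution $i_0$. A labeling $i$ solves \eqref{eq.system} if and only if $i-i_0$ is constant on each class. Put $w_l:=\max_{C_l}i_0-\min_{C_l}i_0$. Exactly $(N-w_l)_+$ choices of the constant on $C_l$ keep the labels in $\{1,\ldots,N\}$, so
\[
 Q_N(h)=\prod_{l=1}^v(N-w_l)_+\,.
\]
In either case $N^{-m-1}Q_N(h)$ lies in $[0,1]$ and converges. The lemma follows by dominated convergence.
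\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Fix $k\ge1$ and let $M_{k,N}:=N^{-1-k/2}\Tr W_N^k$. Expanding the trace and choosing one of the two terms of \eqref{eq.defw} in each factor, we get
\[
 \Tr W_N^k=\sum_GT_N(G),\qquad T_N(G):=\sum_{i:V\to\{1,\ldots,N\}}\ \prod_{e}X_{i(e)}\,,
\]
where $G$ runs over the $2^k$ ways of directing the edges $e$ of a cycle of length $k$. By Fact \ref{f.wick}, $\E T_N(G)=\sum_\pi S_N(G,\pi)$, the sum being empty for odd $k$. Gluing preserves connectedness, so Lemma \ref{l.count} with $m=k/2$ shows that
\begin{equation}\label{eq.mean}
 \beta_k:=\lim_{N\to\infty}\E M_{k,N}\ \text{ exists,\quad and }\ |\E M_{k,N}|\le(4K)^{k/2}\gamma_k\,.
\end{equation}

For two such cycles, $T_N(G)T_N(G')=T_N(G\sqcup G')$. In Wick's formula for this product, the $\gamma_k^2$ pairings which match no edge of $G$ with an edge of $G'$ add up to $\E T_N(G)\,\E T_N(G')$. Thus $\Cov(T_N(G),T_N(G'))$ is the sum of $S_N(G\sqcup G',\pi)$ over the remaining pairings. For each of these the glued graph is connected, so Lemma \ref{l.count} with $m=k$ gives
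\begin{equation}\label{eq.var}
 \Var M_{k,N}\le N^{-1}(4K)^k(\gamma_{2k}-\gamma_k^2)\,.
\end{equation}

By \eqref{eq.mean} and \eqref{eq.var}, $M_{k,N}\to\beta_k$ in $L^2$, and $\E M_{k,N}^2\le(4K)^k\gamma_{2k}\le(8K)^kk!$. In the series
\[
 \phi_N^X(t)=1+\sum_{k\ge1}\frac{(\io t)^k}{k!}M_{k,N}\,,
\]
the $k$-th term therefore converges in $L^2$ to a constant and has $L^2$ norm at most $(8Kt^2)^{k/2}/\sqrt{k!}$. These bounds are summable and free of $N$, which proves the proposition.
\end{proof}

The second step is the perturbation bound.

\begin{lemma}\label{l.perturb}
Let $X$ and $Z$ be independent processes, and let $\sigma$ be the spectral measure of $Z$. For every $t\in\bbr$ and every finite, possibly empty, set $F\subset\bbt^2$,
\[
 \E\big|\phi_N^{X+Z}(t)-\phi_N^X(t)\big|\le2|t|\left(\sqrt{\frac{|\sigma|\,\#F}N}+\sqrt{\sigma(F^c)}\right).
\]
\end{lemma}

\begin{proof}
For $0\le s\le1$, the matrix $U_s:=\exp\big(\io t(W_N^X+sW_N^Z)/\sqrt N\big)$ is unitary and equals its transpose. Differentiating the exponential series under the trace,
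\[
 \frac d{ds}\Tr U_s=\frac{\io t}{\sqrt N}\Tr(W_N^ZU_s)=\frac{2\io t}{\sqrt N}\Tr(Z_NU_s)\,,
\]
and hence
\begin{equation}\label{eq.trace}
 \big|\phi_N^{X+Z}(t)-\phi_N^X(t)\big|\le2|t|N^{-3/2}\max_{U\text{ unitary}}|\Tr(Z_NU)|\,.
\end{equation}
Let $P$ be the orthogonal projection of $\bbc^N$ onto the span of $\{b(x):(x,y)\in F\}$, so that $\|P\|_2^2\le\#F$. Splitting $Z_N=PZ_N+(I-P)Z_N$, the Cauchy--Schwarz inequality gives
\[
 |\Tr(Z_NU)|\le\sqrt{\#F}\,\|Z_N\|_2+\sqrt N\,\|(I-P)Z_N\|_2\,.
\]
Every column of $Z_N$ has covariance matrix $\int b(x)b(x)^*\sigma(dx,dy)$. Therefore $\E\|Z_N\|_2^2=N^2|\sigma|$, and
\[
 \E\|(I-P)Z_N\|_2^2=N\int_{\bbt^2}\|(I-P)b(x)\|_2^2\,\sigma(dx,dy)\le N^2\sigma(F^c)\,,
\]
because the integrand vanishes on $F$ and never exceeds $N$. Taking expectations in \eqref{eq.trace} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix $t\in\bbr$. For a finite even measure $\rho$ and $c\in\bbc$, let $D_N(\rho,c):=\E|\phi_N^Y(t)-c|$, where $Y$ is any process with spectral measure $\rho$. Spectral measures add under independent sums, so the bound of Lemma \ref{l.perturb} applies to $|D_N(\rho+\sigma,c)-D_N(\rho,c)|$. Comparing two densities $f,g$ with $\min(f,g)$, and taking $F=\emptyset$, we obtain
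\begin{equation}\label{eq.D}
 |D_N(f,c)-D_N(g,c)|\le4|t|\,\|f-g\|_1^{1/2}\,.
\end{equation}

Call a density $f$ \emph{good} if $D_N(f,c_f)\to0$ for some constant $c_f=c_f(t)$. If $f$ and $g$ are good, then setting $c=c_g$ in \eqref{eq.D} and letting $N\to\infty$ gives
\begin{equation}\label{eq.c}
 |c_f-c_g|\le4|t|\,\|f-g\|_1^{1/2}\,.
\end{equation}
Now let $f$ be any density. Its Fej\'er means $f_n$ are even non-negative trigonometric polynomials which converge to $f$ in $L^1$. They are good by Proposition \ref{p1}, and by \eqref{eq.c} the constants $c_{f_n}$ have a limit $c$. By \eqref{eq.D},
\[
 \limsup_{N\to\infty}D_N(f,c)\le4|t|\,\|f-f_n\|_1^{1/2}+|c_{f_n}-c|\quad\text{for all }n\,,
\]
so $f$ is good. Next, Lemma \ref{l.perturb} with $\sigma=\nu_d$ shows that
\[
 \limsup_{N\to\infty}D_N(f+\nu_d,c_f)\le2|t|\sqrt{\nu_d(F^c)}
\]
for every finite $F$, and the right side can be made arbitrarily small. Thus, under \eqref{eq.assume},
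\begin{equation}\label{eq.final}
 \lim_{N\to\infty}\E|\phi_N^X(t)-c_f(t)|=0\quad\text{for all }t\in\bbr\,,
\end{equation}
where the function $c_f$ depends on $f$ alone.

This function is the pointwise limit of the characteristic functions $\E\phi_N^X$. It is continuous at zero, since \eqref{eq.c} with $g=0$ reads $|c_f(t)-1|\le4|t|\,\|f\|_1^{1/2}$. By L\'evy's continuity theorem, it is the characteristic function of a probability measure $\mu_f$. Finally, a smooth compactly supported $\psi$ can be written as $\psi(x)=\int e^{\io tx}\hat\psi(t)\,dt$ with $\hat\psi$ integrable. By \eqref{eq.final} and dominated convergence,
\[
 \E\Big|\int\psi\,d\mu_N-\int\psi\,d\mu_f\Big|\le\int|\hat\psi(t)|\,\E|\phi_N^X(t)-c_f(t)|\,dt\to0\,.
\]
Countably many such $\psi$ determine weak convergence to a probability measure, so $\mu_N\to\mu_f$ weakly in probability.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

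We need the following consequence of Lidskii's theorem; see \citet[Chapters III and IV]{B}.

\begin{fact}
If $A$ and $B$ are Hermitian matrices of the same size, with eigenvalues $\lambda_j(\cdot)$ listed in decreasing order, then $\sum_j|\lambda_j(A)-\lambda_j(B)|^4\le\|A-B\|_4^4$.
\end{fact}

Bordering both matrices with zeros until their size doubles turns this into
\begin{equation}\label{eq.lidskii}
 d_4(\eim(A),\eim(B))\le\|A-B\|_4\le\|A-B\|_2\,.
\end{equation}
The inequality extends to Hermitian Hilbert--Schmidt operators by compressing to finitely many coordinates and using Fatou's lemma, as each $\alpha_j$ is continuous in the operator norm.

\begin{proof}[Proof of Theorem \ref{t2}]
Fix a finite set $\Gamma=-\Gamma\subset\Lambda$, and let $H_\Gamma$ be the restriction of $H$ to $\Gamma^2$, extended by zero when necessary. Let $Y$ and $Z$ be the processes obtained by restricting the integral \eqref{eq.specrep} to $\bbt^2\setminus\Lambda^2$ and to $\Lambda^2\setminus\Gamma^2$ respectively. If $B_N$ is the matrix with columns $b(x)/\sqrt N$, $x\in\Gamma$, then the definition of $H$ gives
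\[
 W_N/N=W_N^Y/N+W_N^Z/N+B_NH_\Gamma B_N^*\,.
\]
The last matrix has the same non-zero eigenvalues as $C_NH_\Gamma C_N$, where $C_N:=(B_N^*B_N)^{1/2}$. By \eqref{eq.lidskii} and the triangle inequality, $d_4(\eim(W_N/N),\eim(H))$ is at most
\begin{equation}\label{eq.four}
 \frac2N\|Y_N\|_4+\frac2N\|Z_N\|_2+\|C_NH_\Gamma C_N-H_\Gamma\|_2+\|H_\Gamma-H\|_2\,.
\end{equation}

The second and fourth terms each have mean square at most $4\nu(\Lambda^2\setminus\Gamma^2)$, which is arbitrarily small for large $\Gamma$. The third tends to zero as $N\to\infty$. Indeed, the $(x,y)$ entry of $B_N^*B_N$ is $N^{-1}\sum_{j=1}^Ne^{\io j(y-x)}$, so $C_N\to I$.

For the first term, let $R_Y$ be the covariance function of $Y$. Writing $u=j'-j$ and $v=k'-k$, with all four indices running from $1$ to $N$, Fact \ref{f.wick} gives
\begin{align*}
 \E\|Y_N\|_4^4&=\sum_{j,j',k,k'}\E\big(Y_{j,k}Y_{j',k}Y_{j',k'}Y_{j,k'}\big)\\
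 &=\sum_{j,j',k,k'}\big[R_Y(u,0)^2+R_Y(0,v)^2+R_Y(u,v)R_Y(u,-v)\big]\,.
\end{align*}
The spectral measure of $Y$ is $f$. By the Riemann--Lebesgue lemma, the summand, which is bounded, tends to zero as $\min(|u|,|v|)\to\infty$. The sum is therefore $o(N^4)$. Letting $N\to\infty$ and then $\Gamma\uparrow\Lambda$ in \eqref{eq.four} proves the theorem.
\end{proof}

\end{document}
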